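\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Preperiodic points in families, via finite fields]{Preperiodic points in families of maps on $\bP^N$, \\ via finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
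DeMarco and Mavraki proved that preperiodic points are Zariski dense in a subvariety of $S\times\bP^N$ whenever an appropriate power of the Green current of a family of maps is nonzero on it. We give a simpler proof of their theorem, in its full generality. Every point over a finite field is preperiodic, and a dimension count shows that enough of these points lift to characteristic $0$. The Green current is needed only to bound one intersection number from below.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi(s,z)=(s,f_s(z))$ be an {\bf algebraic family of endomorphisms of $\bP^N$} of degree $d\geq 2$. Thus $\Phi$ is a morphism from $S\times\bP^N$ to itself, where $S$ is a smooth, irreducible, quasiprojective complex variety. Its {\bf Green current} is
$$\hat T_\Phi=\lim_{n\to\infty}d^{-n}(\Phi^n)^*\hat\omega,$$
where $\hat\omega$ is the pullback of the Fubini--Study form to $S\times\bP^N$ and the convergence is locally uniform at the level of potentials. We fix a closed irreducible subvariety $\cX\subset S\times\bP^N$, flat over $S$, and we write generic fibers over $S$ in boldface.

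The following terminology comes from Ghioca--Tucker \cite{GT} and DeMarco--Mavraki \cite{DM}. An endomorphism $\Psi$ of a projective variety is {\bf polarizable} if $\Psi^*\cL\simeq\cL^q$ with $\cL$ ample and $q\geq2$. A closed irreducible $\cY\subset S\times\bP^N$ dominating $S$ is {\bf $\Phi$-special} if, over $\overline{\C(S)}$, one can find a subvariety $\mathbf Z\supset\mathbf Y$ of $\mathbf{P^N}$, invariant under an iterate $\mathbf\Phi^k$, and a polarizable endomorphism $\mathbf\Psi$ of $\mathbf Z$ which commutes with $\mathbf\Phi^k$ and for which $\mathbf Y$ is preperiodic. The {\bf relative special dimension} $r_{\Phi,\cX}$ is the least value of $\dim\cY-\dim S$ among the $\Phi$-special $\cY$ that contain $\cX$.

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{DeMarco--Mavraki \cite[Theorem 1.5]{DM}}]\label{main}
If $\hat T_\Phi^{\wedge r_{\Phi,\cX}}\wedge[\cX]\neq0$, then the preperiodic points of $\Phi$ are Zariski dense in $\cX$.
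\end{theorem}

\noindent
The converse is conjectured in \cite{DM}. For products of non-exceptional maps of $\bP^1$, it is a recent theorem of Ji and Xie \cite[Theorem 1.4]{JX}.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DM}, which builds on work of Dujardin \cite{Duj}, Berteloot--Bianchi--Dupont \cite{BBD}, and Gauthier \cite{Gau}. It requires a hyperbolic set carrying a PLB measure, a holomorphic motion of that set, the convergence of pullbacks of the resulting laminar current, and Dujardin's theorem on intersections with laminar currents. It also relies on the density of periodic points for a single map and on a comparison of the Green currents of $\Phi$ and $\Psi$. None of these is used here. Our inputs are four textbook facts, listed in \S\ref{facts}, and none of them concerns dynamics.

The idea is easiest to see when $r_{\Phi,\cX}=N=\dim\cX$ and everything is defined over $\Z$. A model of $\cX$ over $\Z$ has dimension $N+1$. Any point of it over a finite field satisfies a relation $\Phi^m=\Phi^n$. Locally this relation consists of $N$ equations, so it persists along a one-dimensional subscheme through the point. Either that subscheme is a curve in characteristic $p$, or it supplies a preperiodic point in characteristic $0$. The hypothesis on $\hat T_\Phi$ gives a height inequality which excludes the first possibility on a Zariski-open set.

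Both halves of this argument have precedents. For a single map, Fakhruddin lifted periodic points from finite fields by a dimension count \cite[Theorem 5.1]{Fak}, and he remarked that his method becomes elementary if one asks only for preperiodic points. Reduction modulo $p$ has also been used to produce torsion values of a section of an elliptic surface; see the introduction of \cite{CDMZ}. The passage from non-degeneracy to a height inequality, by way of Siu's bigness criterion, follows Habegger \cite{Hab} and Dimitrov--Gao--Habegger \cite[Theorem 1.6]{DGH}; a dynamical version of the inequality is due to Yuan and Zhang \cite[\S6.2]{YZ}. What we add is the observation that this inequality, read in characteristic $p$, makes Fakhruddin's lifting work on a subvariety that is not invariant, together with a device (Lemma \ref{finite field}) for orbits that fall into the singular locus.

\bigskip\noindent
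{\bf Contents of this article.} In Section \ref{lower}, we use finite fields to construct large subschemes along which a marked point is preperiodic. In Section \ref{upper}, we use the Green current to bound the dimension of such subschemes in every characteristic. Comparing the two bounds in Section \ref{proof} gives Theorem \ref{main}.

\bigskip
\section{Preperiodic loci and finite fields}\label{lower}

In this section, we recall the results that we need and then prove the lower bound, Proposition \ref{large}. The Green current plays no role in that proposition.

\subsection{Standard facts}\label{facts}
Besides B\'ezout's theorem and the usual techniques of spreading out, we use the following.

\smallskip\noindent
{\bf Dimension theory} \cite[\S\S5.6, 10.4, 10.6]{EGA}. Let $V$ be an integral scheme of finite type over $\Z$. Its closed points are dense, their residue fields are finite, and their local rings have dimension $\dim V$. For a dominant morphism $V\to V'$ of such schemes, the generic fiber has dimension $\dim V-\dim V'$. By Krull's theorem, imposing $c$ equations lowers the dimension of a Noetherian local ring by at most $c$. Recall also that the diagonal and the sections of a smooth morphism of relative dimension $c$ are locally defined by $c$ equations.

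\smallskip\noindent
{\bf Going-down} \cite[Theorem 5.16]{AM}. Let $\phi:V\to V'$ be a finite surjective morphism of integral schemes, with $V'$ normal, and let $x\in V$. Every irreducible closed set through $\phi(x)$ is the image of an irreducible closed set through $x$.

\smallskip\noindent
{\bf Siu's criterion} \cite[Theorem 2.2.15]{Laz}. If $P$ and $Q$ are nef divisors on an irreducible complex projective variety of dimension $e$, and $(P^e)>e\,(P^{e-1}\cdot Q)$, then $P-Q$ is big. In particular, a positive multiple of $P-Q$ has a nonzero section.

\smallskip\noindent
{\bf Wedge products} \cite{BT}, \cite[Chapter III, \S3]{Dem}. Let $T$ be a closed positive $(1,1)$-current with continuous potentials on a complex manifold. Then $T^{\wedge r}$ has no mass on nowhere dense analytic subsets. For any closed positive current $\Theta$, the product $T^{\wedge r}\wedge\Theta$ is weakly continuous under locally uniform convergence of the potentials of $T$.

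\subsection{The dimension count}
Let $\psi$ be an endomorphism of a projective scheme over a base $B$, and let $b$ be a section. A {\bf preperiodic locus} for $(\psi,b)$ is an integral closed subscheme $W\subset B$ on which $\psi^m(b)=\psi^n(b)$ for some $m>n\geq0$. It suffices to check this equality at the generic point of $W$.

\begin{lemma}\label{finite field}
Let $B$ be the spectrum of a finitely generated domain of characteristic $0$. Let $Y$ be a normal integral scheme, projective over $B$, and let $\psi:Y\to Y$ be a finite surjective $B$-morphism. Suppose that $Y\to B$ is smooth of relative dimension $r$ along a section $b$. Then $(\psi,b)$ has a preperiodic locus of dimension at least $\dim B-r$.
\end{lemma}

\begin{proof}
Over a closed point $s\in B$, the orbit of $b(s)$ consists of points rational over a finite field, so it ends in a cycle. Let $E\subset Y$ be the closure of the union of all these cycles, with its reduced structure. Then $\psi$ maps $E$ to itself, and $E$ dominates $B$. Since the function field of $B$ has characteristic $0$, the morphism $E\to B$ is smooth on a nonempty open subset of $E$. This subset contains a point of one of the cycles, say
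$$y=\psi^n(b(s)),\qquad \psi^m(y)=y,\qquad m\geq1.$$

Let $c$ be the relative dimension of $E\to B$ at $y$, so that $\dim\cO_{E,y}=\dim B+c$. The fixed scheme of $\psi^m|_E$ is the preimage of the diagonal of $E\times_BE$ under $(\mathrm{id},\psi^m)$, so near $y$ it is defined in $E$ by $c$ equations. It therefore has an irreducible component $\Gamma$ through $y$ with $\dim\Gamma\geq\dim B$.

By going-down for $\psi^n:Y\to Y$, there is an irreducible closed set $\Gamma'$ through $b(s)$ with $\psi^n(\Gamma')=\Gamma$, and so $\dim\Gamma'\geq\dim B$. Near $b(s)$, the section $b(B)$ is defined in $Y$ by $r$ equations. Hence $\Gamma'\cap b(B)$ has a component $b(W)$ of dimension at least $\dim B-r$, and $\psi^{m+n}(b)=\psi^n(b)$ on $W$.
\end{proof}

\subsection{Marked points in special subvariety}
We now put the data in the definition of a special subvariety into the form required by Lemma \ref{finite field}.

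\begin{prop}\label{large}
Let $A$ be a finitely generated subring of an algebraically closed field $K$ of characteristic $0$. Let $f$ be an endomorphism of $\bP^N_A$, and let $a\in\bP^N(A)$. Suppose that $a$ lies in a subvariety $Z\subset\bP^N_K$ invariant under an iterate $f^k$, and that $\Psi$ is a polarizable endomorphism of $Z$ commuting with $f^k$. If the closure of the $\Psi$-orbit of $a$ has dimension at most $r$, then $(f,a)$ has a preperiodic locus $W\subset\Spec A$ with
$$\dim W\geq\dim A-r.$$
\end{prop}

\begin{proof}
The closures of the sets $\{\Psi^j(a):j\geq n\}$ decrease with $n$, so they stabilize to a closed set that $\Psi$ maps onto itself. Let $Y_0$ be an irreducible component of this set. Then $\dim Y_0\leq r$, some iterate $\Psi^\ell$ maps $Y_0$ onto itself, and some $\Psi^j(a)$ is a smooth point of $Y_0$. Let $Y\to Y_0$ be the normalization. The point $\Psi^j(a)$ lifts to a smooth point $b\in Y$. The map $\Psi^\ell$, which is finite because it is polarizable, lifts to a finite surjective $\psi:Y\to Y$.

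It suffices to prove the proposition for a larger finitely generated ring $A'\subset K$ such that the fibers of $\Spec A'\to\Spec A$ have dimension at most $\dim A'-\dim A$, since we can then take the closure of the image of $W$. Any $A'$ acquires this property after inverting one element. So we may assume that all the varieties, points, and maps above are defined over $B=\Spec A$, along with the relations among them, the ample bundle $\cL$, and the isomorphism $\Psi^*\cL\simeq\cL^q$. Shrinking $B$, we may assume that $Y\to B$ is projective, flat, and smooth along $b$, and that $\psi$ is finite and surjective. Then $Y$ is integral. Its non-normal locus is closed and misses the generic fiber, so shrinking $B$ once more makes $Y$ normal.

Lemma \ref{finite field} now gives $W\subset B$, of dimension at least $\dim A-r$, on which $\Psi^m(a)=\Psi^n(a)$ for some $m>n$. In the fiber of $Z$ over a geometric generic point of $W$, consider the closed set $\{\Psi^m=\Psi^n\}$. It is finite, because $\cL^{q^m-q^n}$ is both ample and trivial on it. It contains $a$, and $f^k$ maps it to itself because $f^k$ commutes with $\Psi$. Therefore $W$ is a preperiodic locus for $(f,a)$.
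\end{proof}

\begin{example}
The locus $W$ need not have any points in characteristic $0$. For $A=\Z$, $f(z)=z^2$, and $a=2$, the preperiodic loci are exactly the closed points of $\Spec\Z$. This is the behavior that the hypothesis of Theorem \ref{main} will exclude.
\end{example}

\bigskip
\section{The Green current and a height inequality}\label{upper}

In this section, we construct a model of an open subset of $\cX$ over a finitely generated ring, and we bound the preperiodic loci in its fibers. Set $e=\dim\cX$.

\subsection{A model}\label{model}
Let $U\subset\cX$ be a nonempty Zariski-open set. Let $f$ be the pullback of the family $\Phi$ by $U\to S$, let $a:U\to\bP^N$ be the second projection, and put $a_n=f^n(a)$. In other words, $a_n(x)$ is the $\bP^N$-coordinate of $\Phi^n(x)$.

We shrink $U$ so that it is smooth and affine, $a$ is given by regular functions one of which is $1$, and $f$ is given by forms $F=(F_0,\ldots,F_N)$ over $\C[U]$ with no common zero on $U\times\bP^N$. By the Nullstellensatz, there are an integer $D\geq d$ and forms $G_{ij}$ of degree $D-d$ over $\C[U]$ with
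\begin{equation}\label{null}
z_i^D=\sum_jG_{ij}(z)F_j(z),\qquad i=0,\ldots,N.
\end{equation}
Choose generators $u_1,\ldots,u_M$ of the algebra $\C[U]$ that include the coordinates of $a$ and all coefficients of the $F_j$ and $G_{ij}$. They embed $U$ in $\bA^M$, and we write $u=(1:u_1:\cdots:u_M)$. Let $R\subset\C$ be the ring generated by the coefficients of a finite set of generators for the ideal of $U$, and put
$$A=R[u_1,\ldots,u_M]\subset\C[U].$$
Then $f$, $a$, and \eqref{null} are defined over $A$, and
\begin{equation}\label{dimA}
A\otimes_R\C=\C[U],\qquad \dim A=\dim R+e.
\end{equation}

\begin{prop}\label{small}
Suppose that $\hat T_\Phi^{\wedge r}\wedge[\cX]\neq0$ for an integer $r\geq1$. Then there is a nonzero $g\in A$ such that, for every preperiodic locus $W\subset\Spec A[1/g]$ of $(f,a)$, all fibers of $W\to\Spec R$ have dimension at most $e-r$.
\end{prop}

The proof compares the degree of $a_n$ on a preperiodic curve, which stays bounded, with its growth on $U$.

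\subsection{Degrees on preperiodic curves}
Let $C$ be an irreducible curve in a geometric fiber of $\Spec A\to\Spec R$, in any characteristic, and let $\bar C$ be its smooth projective model. For a map $z$ from $C$ to a projective space, set
$$h(z)=\deg_{\bar C}z^*\cO(1)=\sum_{v\in\bar C}\log\|z\|_v,\qquad \|z\|_v=\max_i\exp(-\operatorname{ord}_vz_i).$$
Note that $h(u)>0$, as $u$ is an embedding. The next lemma is the usual estimate behind the canonical height \cite{CS}. The point is that it is uniform in $C$ and in the characteristic.

\begin{lemma}\label{height}
If $a$ is preperiodic along $C$, then $h(a_n)\leq h(u)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
By \eqref{null} and the ultrametric inequality,
$$\|z\|_v^D\leq\|u\|_v\,\|z\|_v^{D-d}\,\|F(z)\|_v$$
for every $v$. Taking logarithms and summing gives $d\,h(a_n)\leq h(u)+h(a_{n+1})$. The orbit is finite, so we may choose $n$ with $h(a_n)$ maximal, and then $(d-1)h(a_n)\leq h(u)$.
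\end{proof}

\subsection{Proof of Proposition \ref{small}}
Let $T$ be the restriction of $\hat T_\Phi$ to $U$, and let $\omega$ denote the Fubini--Study form in the class $c_1(\cO(1))$ on any projective space. Then $d^{-n}a_n^*\omega\to T$, with locally uniform convergence of potentials.

The current $\hat T_\Phi^{\wedge r}\wedge[\cX]$ is the pushforward of the corresponding wedge power on a desingularization of $\cX$, so it has no mass on $\cX\setminus U$. Hence $T^{\wedge r}\neq0$, and its trace measure
$$T^{\wedge r}\wedge\Big(\sum_j i\,du_j\wedge d\bar u_j\Big)^{\wedge(e-r)}$$
is nonzero. Expanding the power and renumbering the $u_j$, we find that
\begin{equation}\label{positive}
T^{\wedge r}\wedge(t^*\omega)^{\wedge(e-r)}\neq0\qquad\text{for }\ t=(1:u_1:\cdots:u_{e-r}).
\end{equation}
(When $e=r$, the map $t$ is constant.)

Let $V_n$ be the closure of $U$ under the embedding
$$(u,a_n,t):U\longrightarrow\bP^M\times\bP^N\times\bP^{e-r},$$
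and consider the nef classes $H=\cO(1,0,0)$ and $P=\cO(0,1,d^n)$ on $V_n$. By \eqref{positive} and the continuity of wedge products, there is a $c>0$ such that
\begin{align*}
(P^e)&=\int_U(a_n^*\omega+d^n\,t^*\omega)^{\wedge e}\\
&\geq d^{ne}\int_U(d^{-n}a_n^*\omega)^{\wedge r}\wedge(t^*\omega)^{\wedge(e-r)}\;\geq\;c\,d^{ne}
\end{align*}
for all large $n$.

On the other hand, the coordinates of $a_n=F^n(a)$ are polynomials in the $u_j$ of degree at most $1+d+\cdots+d^n\leq2d^n$. A form of multidegree $(0,1,d^n)$ thus restricts on $U$ to a polynomial of degree at most $3d^n$. The number $(P^{e-1}\cdot H)$ counts the common zeros on $V_n$ of $e-1$ general such forms and one general form of multidegree $(1,0,0)$. These zeros are simple and lie in $U$, so B\'ezout's theorem in $\bA^M$ gives
$$(P^{e-1}\cdot H)\leq(3d^n)^{e-1}\deg U.$$
We may therefore fix $n$ with $(P^e)>2e\,(P^{e-1}\cdot H)$. By Siu's criterion applied to $P-2H$, some positive power of $\cO(-2,1,d^n)$ has a nonzero section on $V_n$.

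Now let $\cV$ be the closure of $\Spec A$ under the same embedding $(u,a_n,t)$ over $R$. Closures and global sections commute with the flat base change $R\to\C$, so the same power of $\cO(-2,1,d^n)$ has a nonzero section $\sigma$ on $\cV$. Choose a nonzero $g\in A$ such that $\sigma$ has no zeros on $\Spec A[1/g]$.

Let $W\subset\Spec A[1/g]$ be a preperiodic locus, and let $C$ be an irreducible curve in a geometric fiber of $W\to\Spec R$. The pullback of $\sigma$ by $\bar C\to\cV$ is nonzero, which gives the height inequality
$$h(a_n)+d^n\,h(t)\geq2\,h(u).$$
By Lemma \ref{height}, it follows that $d^n\,h(t)\geq h(u)>0$. So $t$ maps each geometric fiber of $W$ to $\bP^{e-r}$ without contracting any curve, and the fiber has dimension at most $e-r$. \qed

\bigskip
\section{Lifting to characteristic zero: the proof of Theorem \ref{main}}\label{proof}

Set $r=r_{\Phi,\cX}$, and assume that $\hat T_\Phi^{\wedge r}\wedge[\cX]\neq0$. We must find a preperiodic point in a given nonempty Zariski-open set $U\subset\cX$. Shrink $U$ and define $f$, $a$, $R$, and $A$ as in \S\ref{model}. Let $g$ be given by Proposition \ref{small} if $r\geq1$, and let $g=1$ if $r=0$.

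Choose a $\Phi$-special $\cY\supset\cX$ of relative dimension $r$, with its associated $\mathbf Z$ and $\mathbf\Psi$. Since $\cX$ dominates $S$, the field $K=\overline{\C(\cX)}$ contains $\overline{\C(S)}$. Over $K$, the map $f$ is $\mathbf\Phi$, and $a$ is a point of $\mathbf Y$. As $\mathbf Y$ is preperiodic for $\mathbf\Psi$, the $\mathbf\Psi$-orbit of $a$ lies in a finite union of varieties of dimension at most $r$. Proposition \ref{large}, applied to the ring $A[1/g]$, and \eqref{dimA} give a preperiodic locus $W\subset\Spec A[1/g]$ with
$$\dim W\geq\dim R+e-r.$$

We claim that $W$ dominates $\Spec R$. If $r=0$, this holds because $W=\Spec A$. If $r\geq1$, let $\mathfrak p\in\Spec R$ be the image of the generic point of $W$. Proposition \ref{small} gives
$$\dim W\leq\dim(R/\mathfrak p)+e-r,$$
and the two inequalities force $\mathfrak p=0$.

It follows that $W\times_R\C$ is a nonempty subscheme of $U$. On it we have $a_m=a_n$ for some $m>n$, so each of its complex points is preperiodic for $\Phi$. \qed

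\begin{remark}
The argument shows that the pointwise preperiodic subvarieties of codimension $r_{\Phi,\cX}$ in $\cX$ have Zariski-dense union. Unlike the analytic method of \cite{DM}, it does not locate them in the Euclidean topology, nor does it show that their points land on repelling cycles. Neither property is part of Theorem \ref{main}.
\end{remark}

\bigskip
\end{document}
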